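\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theointro}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sq}{\sigma_q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Lie}{Lie}
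\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\sloppy

\title[$q$-difference equations and the Mellin transform]
{Functional transcendence for $q$-difference equations via the Mellin transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short algebraic proof of a theorem of Dreyfus, Hardouin
and Roques: if the Galois group of a linear $q$-difference system is large, then
so is its parametrized Galois group. The proof consists of a determinant
computation on a Mellin transform and a computation of Lie brackets. It uses
neither the classification of differential algebraic groups nor the theorems of
Ramis and of Sch\"afke and Singer. In a second part, the same determinant yields
the companion theorem, in which the derivation is replaced by a second dilation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
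\tableofcontents

\section*{Introduction}

Since H\"older's work on the Gamma function, difference equations have been the
main source of functions that satisfy no algebraic differential equation. The
Galois theories of Hardouin and Singer \cite{HS} and of Ovchinnikov and Wibmer
\cite{OW} turn such transcendence statements into lower bounds for a group. For
$q$-difference equations of arbitrary order, bounds of this kind were obtained by
Dreyfus, Hardouin and Roques \cite{DHR}, who applied them to $q$-hypergeometric
series. Their results were extended in \cite{AS,ADH,ADHW}. All these works depend
on two substantial inputs. One is a classification of Zariski-dense subgroups of
simple groups, due to Cassidy \cite{Cas} in the differential case. The other is a
rigidity theorem for pairs of linear equations, due to Ramis \cite{Ram}, to
B\'ezivin and Boutabaa \cite{BB}, or to Sch\"afke and Singer \cite{SS}. We prove
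the two theorems announced in the introduction of \cite{DHR} without either
input, taking for granted only the foundations of the Galois theories and
textbook facts on algebraic groups. Each theorem occupies one part of the paper.
\[ \ast\ast\ast \]

The first part deals with the main theorem of \cite{DHR}. Suppose that
$q\in\C^\times$ is not a root of unity, put $\sq(f)(z)=f(qz)$ and
$\delta=z\frac{d}{dz}$, and consider a system
\begin{equation}\label{syst}\tag{1}
\sq(Y)=AY,\qquad A\in\GL_n(\C(z)).
\end{equation}
Let $G\subset\GL_n(\C)$ be its difference Galois group over $\C(z)$, and let
$G^{\circ,der}$ be the derived subgroup of the identity component $G^\circ$. Let
$G^\delta\subset\GL_n(\kk)$ be the parametrized Galois group, where $\kk$ is a
differentially closed field containing $\C$. Theorem~\ref{theoA} reads as
follows.

\begin{theointro}
If $G^{\circ,der}$ is an irreducible almost simple subgroup of $\SL_n(\C)$, then
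$G^{\circ,der}(\kk)\subset G^\delta\subset G(\kk)$.
\end{theointro}

This is proved in \cite{DHR} for $|q|\neq1$, by means of Cassidy's
classification, the slope filtration of $q$-difference modules, an auxiliary
transcendence argument for the determinant, and Ramis's theorem. The simplest
earlier proof that we know is that of Arreche and Singer \cite[Theorem~5.2]{AS}.
It also covers reductive groups and other difference operators, which we do not
consider. It combines Cassidy's classification with \cite[Theorem~2]{SS}, whose
proof goes through apparent singularities, formal solutions at $0$ and $\infty$,
monodromy and moderate growth.

Our proof has two steps. First, suppose that a $q$-difference module $(M,\Phi)$
carries a connection $\Theta$ commuting with $\Phi$. We take the rational
functions of $s=\Theta$ as scalars, in place of those of $z$. Then $\Phi$ becomes
a \emph{linear} automorphism of a space of some finite dimension $m$, and its
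determinant satisfies
\[ \Delta(s+1)=q^m\Delta(s). \]
As $\Delta$ is rational, $m=0$, and it follows at once that $M$ has a submodule
of rank one. So the adjoint module of \eqref{syst} carries no such connection.
Second, this fact forces the first order jets of $G^\delta$ to be as large as
possible modulo scalars, and Lie brackets then produce the jets of all orders.

Several ideas are borrowed. The change of scalars is the algebraic Mellin
transform of Loeser and Sabbah \cite{LS}; see \cite{Sab} for the $q$-difference
setting, and \cite[Chapter~8]{Kat12} for sheaves isomorphic to a multiplicative
translate of themselves. The projective isomonodromy equation \eqref{iso} is the
one used in \cite{DHR}. Removing the scalars before applying a rigidity theorem,
and descending by a trace and a specialization, follow \cite{AS}. Jets appear in
the approaches to Cassidy's theorem by Buium and by Malgrange, after Kiso; see
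\cite[Section~4]{CS} and \cite[Appendix~A]{BCD}. The conclusion of our first
step, Proposition~\ref{mellin}, is a weak form of \cite[Theorems~2 and~13]{SS},
as completed in \cite{dSG}. To our knowledge, its proof by a determinant is new.

Section~\ref{sec1} lists the facts that we quote. Section~\ref{sec2} contains the
determinant argument, Section~\ref{sec3} the proof of the theorem, and
Section~\ref{sec4} a sample application.
\[ \ast\ast\ast \]

In the second part, $\delta$ is replaced by the dilation $\sigma_p$, where $p$
and $q$ are multiplicatively independent. Theorem~\ref{theoB} is the following
statement.

\begin{theointro}
If $n\geq2$ and $G^{\circ,der}$ is irreducible, then every nonzero solution of
\eqref{syst} in Puiseux series has an entry that is $\sigma_p$-transcendental
over $\bigcup_{j\geq1}\C(z^{1/j})$.
\end{theointro}

The second theorem of \cite{DHR} is the case where $|p|,|q|\neq1$ and
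$G^{\circ,der}$ is $\SL_n(\C)$, $\SO_n(\C)$ with $n\geq3$, or $\Symp_n(\C)$. Under
a mild restriction on $p$ and $q$, a more general result is proved in
\cite{ADHW}. Both papers use difference algebraic groups and \cite{SS}. The proof
in Section~\ref{sec5} needs only Section~\ref{sec2} and ordinary Galois groups.
It is a variant of the Goursat--Kolchin--Ribet argument
\cite[Section~1.8]{Kat90}.

\vskip 5pt
\noindent{\bf General conventions.} We write $K=\C(z)$, and $q\in\C^\times$ is
never a root of unity. We call $p,q\in\C^\times$ multiplicatively independent if
$p^aq^b\neq1$ for all $(a,b)\in\Z^2\setminus\{0\}$. Algebraic groups are linear,
over algebraically closed fields of characteristic zero, and reductive groups may
be disconnected. For an $n\times n$ matrix $X$, we put
$\pi(X)=X-\frac1n\tr(X)I_n$.

\part{Differential relations}

\section{Galois groups of $q$-difference systems}\label{sec1}

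Let $\C((z^*))=\bigcup_j\C((z^{1/j}))$ be the field of Puiseux series, and let
$\C(z^*)=\bigcup_j\C(z^{1/j})$. The derivation $\delta$ acts on these fields, and
so does $\sq$ once a consistent system of roots of $q$ is fixed. Their field of
$\sq$-constants is $\C$.

\subsection{Difference Galois theory}

A \emph{$q$-difference module} is a finite-dimensional $K$-vector space $M$ with
an additive bijection $\Phi$ such that $\Phi(av)=\sq(a)\Phi(v)$ for $a\in K$ and
$v\in M$. The system \eqref{syst} corresponds to $K^n$ with $\Phi=A^{-1}\sq$. We
use the following standard facts.

\begin{itemize}
\item[(F1)] Over any $\sq$-field $F\supset K$ with constants $\C$, the system has
a Picard--Vessiot ring, that is, a simple $\sq$-ring $R=F[U,1/\det U]$ with
$\sq(U)=AU$. It is a finite product of domains, and $R^{\sq}=\C$
\cite[Sections~1.1 and~1.2]{vdPS}. The subring $K[U,1/\det U]$ is a
Picard--Vessiot ring over $K$ \cite[Proposition~2.14]{OW}.
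\item[(F2)] Let $M$ be a $q$-difference module with Galois group $G$. Taking
solutions in the Picard--Vessiot ring is a tensor equivalence from the category
generated by $M$ under sums, tensor products, duals and subquotients, to the
category of finite-dimensional representations of $G$. The Galois group of an
object is the image of $G$ in the corresponding representation
\cite[Section~1.4]{vdPS}.
\end{itemize}

From now on, $G$ is the Galois group of \eqref{syst} over $K$ and
$H=G^{\circ,der}$. The \emph{adjoint module} of \eqref{syst} is
\[ E=\fsl_n(K),\qquad \Phi(X)=A^{-1}\sq(X)A. \]
Its solutions are the matrices $UCU^{-1}$ with $C\in\fsl_n(\C)$, so it
corresponds to the action of $G$ on $\fsl_n(\C)$ by conjugation.

\subsection{Parametrized difference Galois theory}\label{sec12}

The setting is that of \cite{DHR}. Let $\kk$ be a $\delta$-closed field
containing $\C$, with $\delta(\C)=0$, on which $\sq$ acts trivially. Let
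$\overline K$ be the algebraic closure of $K$ in $\C((z^*))$, and put
$L=\Frac(\kk\otimes_\C\overline K)$. This $(\sq,\delta)$-field is algebraic over
$\kk(z)$. It embeds in $\kk((z^*))$, so $L^{\sq}=\kk$.

Let $\cQ$ be a total $(\sq,\delta)$-Picard--Vessiot ring of \eqref{syst} over
$L$, with fundamental matrix $U\in\GL_n(\cQ)$. The parametrized Galois group
consists of the $L$-automorphisms $\gamma$ of $\cQ$ that commute with $\sq$ and
$\delta$. We identify it with the group $G^\delta$ of the matrices
$U^{-1}\gamma(U)$.

\begin{itemize}
\item[(F3)] We have $\cQ^{\sq}=\kk$ and $\cQ^{G^\delta}=L$. The group $G^\delta$
is the zero set in $\GL_n(\kk)$ of a family of $\delta$-polynomials over $\kk$.
Its Zariski closure $\overline{G^\delta}$ is the difference Galois group over $L$
\cite[Theorems~2.6 and~2.7, Proposition~2.8]{HS}.
\item[(F4)] The difference Galois group over $\kk(z)$ is $G(\kk)$
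\cite[Corollary~2.5]{CHS}. Over the algebraic extension $L$, it is a subgroup
with the same identity component \cite[Theorem~7]{Roq}.
\end{itemize}
These groups are defined up to conjugation. We choose $U$ so that
\begin{equation}\label{dense}
G^\circ(\kk)\subset\overline{G^\delta}\subset G(\kk).
\end{equation}

\section{$q$-difference modules with a second operator}\label{sec2}

\begin{defi}
A \emph{compatible operator} on a $q$-difference module $(M,\Phi)$ is an additive
map $\Theta:M\to M$ that commutes with $\Phi$ and is of one of two types:
\begin{itemize}
\item[(a)] $\Theta(av)=a\Theta(v)+\delta(a)v$ for all $a\in K$ and $v\in M$;
\item[(b)] $\Theta$ is bijective and $\Theta(av)=\sigma_p(a)\Theta(v)$ for all
$a\in K$ and $v\in M$, where $p$ and $q$ are multiplicatively independent.
\end{itemize}
\end{defi}

Type (b) is needed only in the second part.

\begin{propo}\label{mellin}
If a nonzero $q$-difference module $(M,\Phi)$ has a compatible operator $\Theta$,
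then $\Phi(v)=cv$ for some nonzero $v\in M$ and some $c\in\C^\times$.
\end{propo}

\begin{proof}
Make $M$ a $\C[s]$-module by letting $s$ act as $\Theta$. For a
$\C[s]$-submodule $N$, put $\widehat N=\C(s)\otimes_{\C[s]}N$. This is a subspace
of $\widehat M$, because localization is exact. For $f\in\C(s)$, put
$f^*(s)=f(s+1)$ in type (a) and $f^*(s)=f(ps)$ in type (b). For $f\in\C[s]$, we
have the following identities between operators on $M$:
\begin{equation}\label{comm}
\Phi f=f\Phi,\qquad z^{-1}f=f^*z^{-1},\qquad \Phi z^{-1}=q^{-1}z^{-1}\Phi.
\end{equation}
Hence $\Phi$ and $z^{-1}$ extend to bijections of $\widehat M$ that satisfy
\eqref{comm} for all $f\in\C(s)$.

Call a $\C$-subspace $N\subset M$ \emph{full} if it is stable under $z$, $z^{-1}$
and $\Theta$, and spans $M$ over $K$. Then $\Phi(N)$ is full too. Every vector of
$M$ is sent into a given full subspace by some nonzero element of $\C[z]$, so the
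intersection of two full subspaces is full.

\smallskip
\emph{Step 1: some full $N$ has $\dim\widehat N<\infty$.}
Let $v\in M$. The vectors $v,\Theta v,\Theta^2v,\dots$ are linearly dependent
over $K$. Clearing denominators and collecting powers of $z$, we obtain
\[ \sum_{j=0}^d z^jP_j(\Theta)v=0,\qquad P_j\in\C[s],\quad P_0P_d\neq0. \]
Multiply by $z^i$, where $i\in\Z$, and move the polynomials to the left with
\eqref{comm}. This gives a $\C[s]$-linear relation among $z^iv,\dots,z^{i+d}v$
whose first and last coefficients are nonzero. By induction in both directions,
the image in $\widehat M$ of every $z^iv$ lies in the span of the $z^jv$ with
$0\leq j<d$. So we may take for $N$ the sum of the $\C[\Theta]z^iv$, where
$i\in\Z$ and $v$ runs through a $K$-basis of $M$.

\smallskip
\emph{Step 2: some full $N$ has $\widehat N=0$.}
Choose a full $N$ for which $m=\dim\widehat N$ is minimal. The spaces
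$\widehat N$ and $\Phi(\widehat N)$ have dimension $m$. Both contain
$\widehat{N'}$, where $N'=N\cap\Phi(N)$, and $\dim\widehat{N'}\geq m$ since $N'$
is full. Thus $\Phi(\widehat N)=\widehat N$.

Suppose that $m>0$. Let $P\in\GL_m(\C(s))$ be the matrix of the linear map $\Phi$
in a basis $(e_i)$ of $\widehat N$. By \eqref{comm}, its matrix in the basis
$(z^{-1}e_i)$ is $q^{-1}P^*$. Therefore $\Delta=\det P$ satisfies
\[ \Delta^*=q^m\Delta. \]
Let $\ell\in\Z$ be the degree of $\Delta$ at infinity. Comparing leading
coefficients gives $q^m=1$ in type (a), and $q^m=p^\ell$ in type (b). Both are
excluded, so $m=0$.

\smallskip
\emph{Step 3: the eigenvector.}
Now $N$ is a nonzero torsion $\C[s]$-module, so $W=\ker(\Theta-\lambda)\subset M$
is nonzero for some $\lambda\in\C$. In type (b), $\lambda\neq0$.

Vectors of $W$ that are independent over $\C$ are independent over $K$. Indeed,
suppose that $w_1+\sum_{i>1}a_iw_i=0$ is a shortest relation among them. Applying
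$\Theta-\lambda$ gives a shorter relation, with coefficients $\delta(a_i)$ or
$\lambda(\sigma_p(a_i)-a_i)$. These must vanish, so all the $a_i$ lie in $\C$,
which is absurd. Hence $\dim_\C W<\infty$. The injective $\C$-linear map $\Phi$
preserves $W$, so it has an eigenvector there with nonzero eigenvalue.
\end{proof}

\begin{coro}\label{noop}
If $n\geq2$ and $H$ is irreducible, then the adjoint module $E$ has no compatible
operator.
\end{coro}

\begin{proof}
Otherwise $E$ has a submodule of rank one by Proposition~\ref{mellin}, and $G$
stabilizes a line in $\fsl_n(\C)$ by (F2). Being generated by commutators, $H$
acts trivially on this line. By Schur's lemma the line consists of scalar
matrices. But the only scalar matrix of trace zero is $0$.
\end{proof}

\section{Large parametrized Galois groups}\label{sec3}

We keep the notation of Section~\ref{sec12}.

\begin{theo}\label{theoA}
If $H=G^{\circ,der}$ is an irreducible almost simple subgroup of $\SL_n(\C)$,
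then $H(\kk)\subset G^\delta\subset G(\kk)$.
\end{theo}

We assume this hypothesis throughout the section; it implies that $n\geq2$. The
theorem will follow from two lemmas about the formula
\[ g*X=gXg^{-1}+\pi\bigl(\delta(g)g^{-1}\bigr). \]
By the Leibniz rule, it defines an action of $\GL_n(\cQ)$ on $\fsl_n(\cQ)$. It
restricts to an action of $\GL_n(\kk)$ on $\fsl_n(\kk)$.

\begin{lem}\label{nofix}
The group $G^\delta$ has no fixed point in $\fsl_n(\kk)$ for the action $*$.
\end{lem}

\begin{proof}
Suppose that $C$ is a fixed point, and put $B=U*C$. If $\gamma(U)=Ug$ with
$g\in G^\delta$, then $\gamma(B)=U*(g*C)=B$. So $B\in\fsl_n(L)$ by (F3). Moreover
$\sq(B)=(AU)*C=A*B$, that is,
\begin{equation}\label{iso}
\sq(B)=ABA^{-1}+\pi(D),\qquad\text{where } D=\delta(A)A^{-1}.
\end{equation}

We first descend to a solution of \eqref{iso} in $\fsl_n(K)$. The entries of $B$
generate a finite extension $L'$ of $\kk(z)$, and $\sq(L')=L'$ by \eqref{iso}.
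The trace of $L'/\kk(z)$ thus commutes with $\sq$. Applying it entrywise and
dividing by the degree, we may assume that $B\in\fsl_n(\kk(z))$. Write $B=B_0/b$,
with $B_0\in\fsl_n(\Lambda[z])$ and $b\in\Lambda[z]$ monic, where
$\Lambda\subset\kk$ is a finitely generated $\C$-algebra. By the Nullstellensatz
there is a $\C$-algebra morphism $\Lambda\to\C$. Applied to coefficients, it
commutes with $\sq$, fixes $A$ and $D$, and does not annihilate $b$ or $\sq(b)$.
So we may assume that $B\in\fsl_n(K)$.

Define $\Theta(X)=\delta(X)-[B,X]$ for $X\in E$. Scalar matrices do not affect
brackets, so \eqref{iso} gives
\[
\Theta\Phi(X)=A^{-1}\Bigl(\delta\sq(X)-\bigl[D+ABA^{-1},\sq(X)\bigr]\Bigr)A
=\Phi\Theta(X).
\]
Thus $\Theta$ is a compatible operator of type (a), contrary to
Corollary~\ref{noop}.
\end{proof}

For $r\geq0$, put $\kk_r=\kk[t]/(t^{r+1})$ and consider the $\C$-algebra morphism
\[ j_r:\kk\to\kk_r,\qquad j_r(a)=\sum_{i=0}^r\frac{\delta^i(a)}{i!}\,t^i. \]
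Since $G$ and $H$ are defined over $\C$, it maps $G(\kk)$ into $G(\kk_r)$ and
$H(\kk)$ into $H(\kk_r)$. We view $G(\kk_r)$ and $H(\kk_r)$ as algebraic groups
over $\kk$. Their Lie algebras are $\fg\otimes_\kk\kk_r$ and
$\fh\otimes_\kk\kk_r$, where $\fg=\Lie G(\kk)$ and $\fh=\Lie H(\kk)$. The group
$H(\kk_r)$ is connected, being an iterated extension of $H(\kk)$ by vector
groups.

Let $\Gamma_r$ be the Zariski closure of $j_r(G^\delta)$ in $G(\kk_r)$. Morphisms
of algebraic groups have closed images, so the truncations
$\Gamma_{r+1}\to\Gamma_r$ are onto, and so are their differentials.

\begin{lem}\label{jets}
For every $r\geq1$, the group $\Gamma_r$ contains $H(\kk_r)$.
\end{lem}

\begin{proof}
The group $G^\circ$ is irreducible, so it is reductive and its centre consists of
scalars. Hence $\pi(\fg)=\fh$, and $\Gamma_0$ is reductive by \eqref{dense}. The
Lie algebra $\fh$ is simple, because $H$ is almost simple.

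\smallskip
\emph{Order one.} The elements of $G(\kk_1)$ are the products $(I_n+tY)g$ with
$Y\in\fg$ and $g\in G(\kk)$. This group acts algebraically on $\fsl_n(\kk)$ by
the affine maps $X\mapsto gXg^{-1}+\pi(Y)$, and
$j_1(g)=(I_n+t\delta(g)g^{-1})g$ acts as $X\mapsto g*X$. Put
\[ T=\{Y\in\fg \mid I_n+tY\in\Gamma_1\}. \]
This is a closed additive subgroup of $\fg$, hence a linear subspace. It is
stable under conjugation by $\Gamma_0\supset H(\kk)$. So $\pi(T)$ is an ideal of
$\fh$.

Suppose that $\pi(T)=0$. Then the affine action of $\Gamma_1$ factors through
$\Gamma_0$. An affine action of a reductive group has a fixed point: extend it
linearly to $\fsl_n(\kk)\oplus\kk$ and take a stable complement of
$\fsl_n(\kk)$. This contradicts Lemma~\ref{nofix}. Therefore $\pi(T)=\fh$.

\smallskip
\emph{Higher orders.} Let $\fl=\Lie\Gamma_r$ and $\fm=\pi(\fl)$. Since
$[\pi X,\pi Y]=[X,Y]=\pi[X,Y]$, the space $\fm$ is a subalgebra of
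$\fh\otimes\kk_r$, and $[\fm,\fm]=[\fl,\fl]$. For $0\leq i\leq r$, let $\fm_i$ be
the space of those $X\in\fh$ for which $t^iX$ is congruent modulo $t^{i+1}$ to an
element of $\fm$.

As $\fl$ maps onto $\Lie\Gamma_0=\fg$ and onto $\Lie\Gamma_1\supset tT$, we have
$\fm_0=\fm_1=\fh$. Now $[\fm_1,\fm_i]\subset\fm_{i+1}$ for $i<r$, and
$[\fh,\fh]=\fh$. So $\fm_i=\fh$ for all $i$, that is, $\fm=\fh\otimes\kk_r$. It
follows that
\[ \fl\supset[\fl,\fl]=[\fm,\fm]=\fh\otimes\kk_r=\Lie H(\kk_r). \]
Since $H(\kk_r)$ is connected, it is contained in $\Gamma_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoA}]
The inclusion $G^\delta\subset G(\kk)$ is part of \eqref{dense}. Let $P$ be a
$\delta$-polynomial over $\kk$ that vanishes on $G^\delta$. For large $r$, we can
write $P=P_r\circ j_r$, where $P_r$ is an ordinary polynomial function on the
$\kk$-vector space $\kk_r^{n\times n}$. Then $P_r$ vanishes on $\Gamma_r$, which
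contains $j_r(H(\kk))$ by Lemma~\ref{jets}. So $P$ vanishes on $H(\kk)$. By (F3),
$H(\kk)\subset G^\delta$.
\end{proof}

\section{An application}\label{sec4}

To illustrate how the theorem is used, we recover two of the transcendence
criteria of \cite{DHR}. We refer to that paper for the $q$-hypergeometric
examples.

\begin{coro}
Suppose that $n\geq2$ and that $H$ is $\SL_n(\C)$ or $\Symp_n(\C)$. Then the
entries of any nonzero solution $u\in\C((z^*))^n$ of \eqref{syst} are
$\delta$-algebraically independent over $K$.
\end{coro}

\begin{proof}
The field $\Frac(\kk\otimes_\C\C((z^*)))$ contains $L$ and has $\sq$-constants
$\kk$. A fundamental matrix in a $(\sq,\delta)$-Picard--Vessiot ring over this
field therefore generates a $(\sq,\delta)$-Picard--Vessiot ring over $L$
\cite[Proposition~6.17]{HS}. So we may assume that $u=Uc$ with
$c\in\kk^n\setminus\{0\}$.

Let $P$ be a $\delta$-polynomial over $K$ with $P(u)=0$. By Theorem~\ref{theoA},
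$P(Uhc)=0$ for all $h\in H(\kk)$. This group is transitive on nonzero vectors, so
the $\delta$-polynomial $P(UY)$ vanishes on $\kk^n\setminus\{0\}$. Expanding its
coefficients in a $\kk$-basis of $\cQ$, we get $\delta$-polynomials over $\kk$
with the same property. They are zero, because $\kk$ is $\delta$-closed. Hence
$P(UY)=0$, and substituting $U^{-1}Y$ for $Y$ gives $P=0$.
\end{proof}

\part{$p$-difference relations}

\section{$q$-difference systems with a Puiseux series solution}\label{sec5}

Let $p$ and $q$ be multiplicatively independent. We fix a consistent system of
roots of $p$, so that $\tau=\sigma_p$ acts on $\C((z^*))$ and commutes with
$\sq$. A series $f$ is \emph{$\sigma_p$-transcendental} over a subfield if
$f,\tau f,\tau^2f,\dots$ are algebraically independent over it.

\begin{theo}\label{theoB}
Suppose that $n\geq2$ and that $H=G^{\circ,der}$ is irreducible. Let
$u\in\C((z^*))^n$ be a nonzero solution of \eqref{syst}. Then some entry of $u$
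is $\sigma_p$-transcendental over $\C(z^*)$. If
$u=(f,\sq f,\dots,\sq^{n-1}f)^t$, then $f$ itself is $\sigma_p$-transcendental
over $\C(z^*)$.
\end{theo}

We keep these hypotheses. Let $G_r$ be the Galois group over $K$ of the block
diagonal system with blocks $A,\tau(A),\dots,\tau^r(A)$. It acts faithfully on
$V_0\oplus\dots\oplus V_r$, where $V_i$ is the solution space of the block
$\tau^i(A)$. Since $\tau$ is a $\C$-automorphism of $(K,\sq)$, each block has
Galois group conjugate to $G$. By (F2), $G_r^\circ$ is thus irreducible on each
$V_i$; in particular, $G_r$ is reductive. Also by (F2), the restriction
$G_r\to G_e$ is onto for $e\leq r$.

\begin{lem}\label{finite}
If no entry of $u$ is $\sigma_p$-transcendental over $\C(z^*)$, then there is an
$e$ such that $G_r\to G_e$ has finite kernel for all $r\geq e$.
\end{lem}

\begin{proof}
The field $\C(z^*)$ is algebraic over $K$. So, for each entry $x$ of $u$, some
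$\tau^dx$ is algebraic over $K(x,\dots,\tau^{d-1}x)$. Applying powers of $\tau$,
we find an $e$ such that the entries of all the $\tau^iu$, $i\geq0$, are
algebraic over the ring $K[u,\dots,\tau^eu]$.

Let $r\geq e$, and let $N$ be the kernel of $G_r\to G_e$. By (F1), we may realize
the Picard--Vessiot ring of the block system over $K$ inside its Picard--Vessiot
ring $R$ over $\C((z^*))$. Then $\tau^iu$ is a nonzero vector of $V_i$ for
$i\leq r$, and $N$ fixes $K[u,\dots,\tau^eu]$ pointwise. A nonzero polynomial
over this ring has finitely many roots in $R$, because $R$ is a finite product of
domains containing $\C((z^*))$. Hence $\tau^iu$ has a finite orbit under $N$, and
it is fixed by $N^\circ$.

As $N^\circ$ is normal in $G_r$, its fixed space in $V_i$ is a nonzero
subrepresentation, so it is all of $V_i$. This holds for every $i\leq r$, whence
$N^\circ=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoB}]
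Suppose that no entry of $u$ is $\sigma_p$-transcendental, and take $e$ as in
Lemma~\ref{finite}. Let $Z$ be the connected centre of $G_e^\circ$, and put
$S=G_e/Z$. Then $S^\circ$ is semisimple. By Weyl's dimension formula, it has
finitely many irreducible representations of bounded dimension. The same holds
for $S$, by Frobenius reciprocity. By complete reducibility, $S$ has only a
finite number $\nu$ of isomorphism classes of representations of dimension
$n^2-1$.

Take $r\geq\max(e,\nu)$. The kernel of $G_r\to G_e$ is finite and normal, so it
commutes with $G_r^\circ$. By Schur's lemma it acts by scalars on each $V_i$. So
does $\Lie Z$, which is central in $\Lie G_e\simeq\Lie G_r$. Therefore the
representations $\fsl(V_0),\dots,\fsl(V_r)$ of $G_r$ all factor through $S$, and
$\fsl(V_i)\simeq\fsl(V_j)$ for some $i<j$.

Let $(E_i,\Phi_i)$ be the adjoint module of the system $\sq(Y)=\tau^i(A)Y$. By
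(F2), there is an isomorphism $\varphi:E_j\to E_i$. The entrywise map
$\tau^i:E\to E_i$ is a bijection with $\tau^i\Phi=\Phi_i\tau^i$, and likewise for
$j$. Hence
\[ \Theta=\tau^{-i}\circ\varphi\circ\tau^j \]
is a $\tau^{j-i}$-semilinear bijection of $E$ that commutes with $\Phi$. Since
$p^{j-i}$ and $q$ are multiplicatively independent, $\Theta$ is a compatible
operator of type (b). This contradicts Corollary~\ref{noop} and proves the first
assertion.

Finally, applying $\sq^i$ to an algebraic relation among $f,\tau f,\dots$ over
$\C(z^*)$ gives such a relation for $\sq^if$. So the second assertion follows
from the first.
\end{proof}

\end{document}
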